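\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\title[Optimal stopping as a moment problem]{Optimal stopping of multidimensional diffusions as a moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuation set of a perpetual optimal stopping problem solves a nonlinear integral equation, written with Green kernels or, for the Wiener process, with Martin kernels. We show how to solve this equation by convex minimization. The method applies to elliptic diffusions with analytic coefficients in any dimension, and to bounded continuation sets with smooth boundary and any topology. It replaces the equation by $M$ equations in $M$ unknowns, which have exactly one solution set. This set converges to the optimal one at the rate $\exp(-cM^{1/(d-1)})$ if the optimal boundary is analytic, and faster than any power of $M$ if it is smooth. For the Wiener process we prove that the boundary is analytic for a class of rewards containing all positive definite quadratic forms. We also extend the equivalence of the Green and Martin kernel equations to unbounded sets.
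\end{abstract}
\maketitle

\section{Introduction and preliminaries}

A perpetual stopping problem for a one-dimensional diffusion can be solved once two harmonic functions are known \cite{Sal}. In higher dimensions, closed formulas exist mostly when a symmetry or a change of measure makes the problem one-dimensional. Otherwise the standard answer is a nonlinear integral equation for the unknown boundary \cite{PS,CS}. Such an equation identifies the solution, but does not say how to find it.

Christensen, Crocce, Mordecki and Salminen \cite{CCMS} proposed a way to find it for the Wiener process. Using the Martin boundary, they characterized bounded continuation sets by equations that involve only exponential functions. They then kept finitely many of these equations and solved them numerically for quadratic rewards. They pointed out two gaps: nothing was known about the resulting nonlinear system, and unbounded continuation sets were not covered. The first gap is serious. Even for the reward $|x|^2$ in the plane, any number of equally spaced Martin equations have smooth star-shaped solutions at a fixed distance from the optimal set (Proposition \ref{prop:spurious}).

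Our main result is that a suitable choice of candidate sets removes this difficulty, and does so for general diffusions. For the Wiener process, the candidate boundaries are the level sets
\[
\alpha_1e^{a_1\cdot x}+\dots+\alpha_Me^{a_M\cdot x}=1
\]
formed from the same exponentials that appear in the equations. The system then says that the gradient of a coercive convex function of $\alpha$ vanishes. If the optimal boundary is analytic, accuracy $\eps$ is reached with $M=O(\log^{d-1}(1/\eps))$. The only input is a rough enclosure of the boundary. Its required width does not depend on $\eps$, and it can be computed without an initial guess.

For comparison, the classical error bounds for multidimensional obstacle problems are powers of the mesh size \cite{Falk,BC}. Linear programming and dual formulations of stopping problems appear in \cite{ChoS,EK}. Closest in spirit are the methods of Christensen and Irle \cite{CI} and Christensen \cite{Chr}, which bound the value function by harmonic majorants. We know of no earlier proof of exponential convergence for a general class of multidimensional stopping problems, and of no convergence theorem for the Martin kernel equation.

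Several ideas are borrowed. The integral equations are quadrature identities in the sense of \cite{Sak}. That extremal densities under moment constraints are indicators of level sets is the basic fact of Markov's moment problem \cite{KrN}, used in two dimensions by Putinar \cite{Put}. The duality between approximation by solutions and propagation of smallness is used as in \cite{RS}.

\subsection{Setting and outline of the method}

Let $d\ge2$, and let $X$ be a non-exploding diffusion in $\R^d$ with generator
\[
\LL=\tfrac12\sum a_{ij}\partial_{ij}+\sum b_i\partial_i .
\]
The coefficients are real analytic and $(a_{ij})$ is positive definite. Reversibility is not assumed. Given $r>0$ and a reward $g\in W^{2,\infty}_{\rm loc}$, put
\[
V(x)=\sup_\tau\E_x\big(e^{-r\tau}g(X_\tau)\one_{\{\tau<\infty\}}\big),\qquad
\C=\{V>g\},\qquad \St=\R^d\setminus\C .
\]
We write $A=r-\LL$, $f=Ag$, $u=V-g$ and $\Gamma=\partial\C$. The problem is called \emph{regular} if:
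\begin{enumerate}[(R1)]
\item $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$, $Au=-f\one_\C$ a.e., and $f\ge0$ a.e.\ on $\St$;
\item $\C$ is a nonempty bounded open set with $C^\infty$ boundary, and $f$ is smooth and positive near $\Gamma$.
\end{enumerate}
Condition (R1) is the usual variational inequality, valid under standard growth conditions \cite{Kry,Fri}. Condition (R2) excludes singular boundary points, but allows several components and holes. For the model obstacle problem, singular points are generically absent when $d\le4$ \cite{FRS}; see \cite{Kim,Hu} for $d=5,6$. We do not use these results. In Section \ref{sec:ex} we verify (R2) directly.

Let $G(x,y)$ be the density of the $r$-resolvent, let $G\mu=\int G(\cdot,y)\mu(y)\,dy$, and let $A^*$ be the formal adjoint of $A$. The following facts are standard. For bounded $\mu$, the function $G\mu$ is the unique bounded strong solution of $Av=\mu$. If $\mu$ is supported in a fixed compact set, then
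\begin{equation}\label{eq:krylov}
\|G\mu\|_\infty\le C\|\mu\|_{L^d}.
\end{equation}
Away from $x$, the function $G(x,\cdot)$ is a positive analytic solution of $A^*h=0$. Dividing by such a solution with a distant pole removes the zeroth order term of $A^*$. Hence the maximum principle and the usual theory of the Dirichlet problem \cite{GT} apply to $A^*$ on bounded sets. Throughout, $c$ and $C$ are positive constants that may change from line to line.

Since $u$ is supported in $\overline\C$, (R1) gives $u=-G(f\one_\C)$ and
\begin{equation}\label{eq:moments}
\int_\C fh\,dy=0\qquad\text{whenever $A^*h=0$ near $\overline\C$.}
\end{equation}
With $h=G(x,\cdot)$, $x\notin\overline\C$, this is the \emph{Green kernel equation}. For the Wiener process and $h(y)=e^{a\cdot y}$, $|a|^2=2r$, it is the \emph{Martin kernel equation} of \cite{CCMS}. We proceed in four steps.
\begin{enumerate}
\item Replace $\one_\C$ in finitely many equations \eqref{eq:moments} by a function with values in $[0,1]$, and maximize a linear functional. The maximizer is again an indicator (Subsection \ref{sub:exist}).
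\item Compare it with $\one_\C$ by continuing the solution of a Dirichlet problem across $\Gamma$ (Subsection \ref{sub:conv}).
\item Show that Martin kernels can replace Green kernels (Section \ref{sec:martin}).
\item Verify the hypotheses for a concrete class of rewards (Section \ref{sec:ex}).
\end{enumerate}

The convergence theorems do not cover singular or unbounded optimal boundaries, and their constants depend on the problem, including $d$. Our unknowns differ from the radii used in \cite{CCMS}, so we make no claim about the particular quadrature scheme implemented there.

\section{Finitely many Green kernel equations for diffusions}

In this section the problem is regular. The lemmas are proved in the appendix.

A \emph{test system} is a sequence of families $h_1,\dots,h_M$, with $M=M(N)$ and $N=1,2,\dots$. The functions solve $A^*h_j=0$ on a fixed bounded neighbourhood $O$ of $\overline\C$, and each family is linearly independent on $\C$. Put
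\[
\res_N(\mu)=\max_{j\le M}\Big|\int\mu h_j\,dy\Big|.
\]
The system is \emph{admissible}, with constants $\Lambda_N\ge1$, if there are closed balls $B_i$, one in each component of $\R^d\setminus\overline\C$, such that for all $N$
\begin{equation}\label{eq:adm}
\sup_{\bigcup B_i}|G\mu|\le C\big(e^{-cN}+\Lambda_N\res_N(\mu)\big)
\qquad\text{whenever }|\mu|\le\one_O .
\end{equation}

Let $d\theta$ be the uniform probability on the unit sphere. Let $\Theta_N$ be the set of nodes of a cubature formula for $d\theta$ that has positive weights and is exact in degree $3N$. Product Gauss formulas give such sets with $O(N^{d-1})$ nodes. In the plane, $3N+1$ equally spaced points will do.

\begin{lemma}\label{lem:green}
Choose a closed ball $\overline B(z_i,\rho_i)$ in each component of $\R^d\setminus\overline\C$. The functions $G(z_i+\rho_i\theta,\cdot)$, $\theta\in\Theta_N$, form an admissible test system with $\Lambda_N=1$.
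\end{lemma}

Here the poles do not move with the candidate set, and no singular integrals occur in the equations.

Fix an admissible test system and an analytic function $\Phi$ with
\[
A^*\Phi>0\quad\text{on }\overline\C .
\]
For the Wiener process we take $\Phi=1$. In general $\Phi(x)=-e^{\lambda x_1}$ works for large $\lambda$.

Let $\sigma$ be the signed distance to $\Gamma$, negative in $\C$. Write $\C_\delta=\{\sigma<\delta\}$ and $U_\delta=\{|\sigma|<\delta\}$. Fix $\delta_0\in(0,1)$ such that $U_{5\delta_0}$ is a tubular neighbourhood of $\Gamma$ on which $f\ge c$, and such that the closure of $\C_{5\delta_0}$ lies in $O\cap\{A^*\Phi>0\}$ and misses the balls $B_i$. In $U_{5\delta_0}$, let $\Pi$ be the projection onto $\Gamma$ and $\partial_\sigma$ the derivative along the normals.

For $\delta\le\delta_0$, a \emph{bracket of width $\delta$} is a pair of Borel sets $I,K$ such that
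\[
\C_{-\delta}\subset I\subset\C_{-\delta'},\qquad \C_{\delta'}\subset K\subset\C_\delta
\]
for some $\delta'\in(0,\delta]$. The undecided zone $Z=K\setminus I$ contains $U_{\delta'}$, and $f\ge c$ on $Z$. A bracket of width $\delta$ is also a bracket of any larger width.

\subsection{Existence and uniqueness}\label{sub:exist}

Given a bracket and $\alpha\in\R^M$, define
\begin{gather*}
\psi_\alpha=\Phi-\sum_{j=1}^M\alpha_jh_j,\qquad
D(\alpha)=I\cup\{y\in K:\psi_\alpha(y)>0\},\\
J(\alpha)=\int_If\psi_\alpha+\int_Zf\psi_\alpha^+ .
\end{gather*}
The discretized equation is the square system
\begin{equation}\label{eq:system}
\int_{D(\alpha)}fh_j\,dy=0,\qquad j=1,\dots,M .
\end{equation}

\begin{theorem}\label{thm:exist}
For every bracket and every $N$, the function $J$ is convex, $C^1$ and coercive, and its minimizers are exactly the solutions of \eqref{eq:system}. All of them give the same set $D_N$, up to null sets. Its indicator is the unique maximizer of $\int f\chi\Phi$ subject to
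\begin{equation}\label{eq:lp}
\one_I\le\chi\le\one_K,\qquad \res_N(f\chi)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Convexity holds because $f>0$ on $Z$. All derivatives of a smooth function vanish a.e.\ on its zero set, whereas $A^*\psi_\alpha=A^*\Phi>0$ on $K$. Thus $K\cap\{\psi_\alpha=0\}$ is null. By dominated convergence, $J$ is $C^1$ with $\partial_jJ(\alpha)=-\int_{D(\alpha)}fh_j$. So the minimizers of $J$ are the solutions of \eqref{eq:system}.

Consider the subadditive, positively homogeneous functional
\[
E(\varphi)=\int_{Z\setminus\C}f\varphi^++\int_{Z\cap\C}f\varphi^- .
\]
By \eqref{eq:moments}, $\int_\C f\psi_\alpha=\int_\C f\Phi$. Therefore
\begin{equation}\label{eq:gap}
J(\alpha)=\int_\C f\Phi+E(\psi_\alpha).
\end{equation}
Let $H=\sum\alpha_jh_j$. If $E(-H)=0$, then $H\ge0$ on the outer side of $\Gamma$ and $H\le0$ on the inner side. Then $H$ vanishes on $\Gamma$, hence in $\C$, and $\alpha=0$. By homogeneity and compactness, $E(-H)\ge c_N|\alpha|$ with $c_N>0$. Thus $E(\psi_\alpha)\ge c_N|\alpha|-E(-\Phi)$, and $J$ is coercive.

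Finally, let $\alpha$ be a minimizer and let $\chi$ satisfy \eqref{eq:lp}. Then
\[
\int f\chi\Phi=\int f\chi\psi_\alpha\le J(\alpha),
\]
with equality if and only if $\chi=\one_{D(\alpha)}$ a.e. Since $\one_{D(\alpha)}$ satisfies \eqref{eq:lp}, it is the unique maximizer. In particular it does not depend on the choice of the minimizer.
\end{proof}

\subsection{Convergence and stability}\label{sub:conv}

Let $h$ solve $A^*h=0$ in $\C$ with $h=\Phi$ on $\Gamma$, and put $\psi=\Phi-h$. Since $A^*\psi>0$, the maximum principle and Hopf's lemma give
\begin{equation}\label{eq:hopf}
\psi>0\ \text{ in }\C,\qquad \psi=0\ \text{ and }\ \partial_\sigma\psi<0\ \text{ on }\Gamma .
\end{equation}
For the Wiener process, $h(x)=\E_xe^{-r\tau^*}$, where $\tau^*$ is the exit time from $\C$. If $h$ can be continued across $\Gamma$, then $\psi$ changes sign there. This is why the sets $D(\alpha)$ are the right candidates.

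\begin{lemma}\label{lem:cert}
\begin{enumerate}[\rm (a)]
\item If $\Gamma$ is analytic, there is $\delta_1\in(0,\delta_0]$ such that $h$ extends to a solution of $A^*h=0$ in $\C_{4\delta_1}$, with $\partial_\sigma\psi\le-c$ on $U_{4\delta_1}$.
\item In general, for every integer $m\ge1$ and all small $\delta>0$ there is a solution of $A^*h_\delta=0$ in $\C_{4\delta}$ such that
\[
\|h_\delta\|_{C^2}\le C_m,\qquad
\sup_\Gamma|\Phi-h_\delta|\le C_m\delta^m,\qquad
\partial_\sigma(\Phi-h_\delta)\le-c\ \text{ on }U_{4\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:small}
There are $s,c,C>0$ with the following property. Let $\delta\in(0,\delta_0]$ and $\omega\in(0,1]$. Suppose that $Av=0$ and $|v|\le1$ in $\{\sigma>\delta\}$, and that $|v|\le\omega$ on $\bigcup B_i$. Then $|v|\le C\omega^{c\delta^s}$ on $\{2\delta\le\sigma\le3\delta\}$.
\end{lemma}

\begin{lemma}\label{lem:compact}
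Fix a bracket. If $A^*H=0$ in $O$ and $\eta:=E(\Phi-H)\le1$, then
\[
|H|\le C\ \text{ on }\C_{\delta'/2},\qquad |H-h|\le C\eta^{1/(d+1)}\ \text{ on }\overline\C ,
\]
where $C$ does not depend on $H$.
\end{lemma}

To a function $\chi$ we associate the approximate value $V_\chi=g-G(f\chi)$ and the error
\[
e(\chi)=\|\chi-\one_\C\|_{L^1}+\|V_\chi-V\|_\infty .
\]

\begin{theorem}\label{thm:main}
\begin{enumerate}[\rm (a)]
\item Let $\Gamma$ be analytic. There are $c,C,\gamma>0$ such that, for all $N$ and all brackets of width $\delta_1$,
\[
e(\one_{D_N})\le Ce^{-cN}.
\]
More generally, let $\one_I\le\chi\le\one_K$ satisfy $\res_N(f\chi)\le\eps$ and $\int f\chi\Phi\ge\int_{D_N}f\Phi-\eps$. Then
\begin{equation}\label{eq:stable}
e(\chi)\le C\big(e^{-cN}+\Lambda_N\eps\big)^\gamma .
\end{equation}
\item Let $\Gamma$ be only smooth, and use brackets of width $N^{-b}$ for some $b>0$. Then $e(\one_{D_N})=O(N^{-m})$ for every $m$.
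\item Let $\Gamma$ be analytic, and fix a bracket of width $\delta_1$. For large $N$, the boundary of $D_N\cap\C_{\delta'/4}$ is a normal graph $\{\sigma=\rho_N\circ\Pi\}$ over $\Gamma$, and $\|\rho_N\|_{C^m(\Gamma)}\le C_me^{-cN}$ for every $m$.
\item Conversely, if $|D_N\triangle\C|\to0$ for one fixed bracket, then $\Gamma$ is analytic.
\end{enumerate}
\end{theorem}

For Green kernels $\Lambda_N=1$. So \eqref{eq:stable} gives H\"older stability under errors in solving the program, uniformly in the number of equations.

\begin{proof}
\emph{Step 1: the basic inequality.} Take a bracket of width $\delta$ and a function $\chi$ as in (a). Put $\mu=f(\chi-\one_\C)$. This function is bounded, vanishes off $Z$, and satisfies $\mu\sigma\ge0$. Since $\one_\C$ satisfies \eqref{eq:lp}, Theorem \ref{thm:exist} gives
\[
\res_N(\mu)\le\eps,\qquad \int\mu\Phi\ge-\eps .
\]
Let $h_\delta$ be given by Lemma \ref{lem:cert}; in the analytic case take $\delta=\delta_1$ and $h_\delta=h$. Put $\beta=\sup_\Gamma|\Phi-h_\delta|$. Integration along the normals gives
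\[
-\mu\,(\Phi-h_\delta)\ge|\mu|\,(c|\sigma|-\beta).
\]
Moreover, $\|\mu\|_{L^1}\le Ct+t^{-1}\int|\mu||\sigma|$ for every $t>0$, so $\|\mu\|_{L^1}^2\le C\int|\mu||\sigma|$. Together these inequalities yield
\begin{equation}\label{eq:basic}
c\|\mu\|_{L^1}^2\le\beta\|\mu\|_{L^1}+\eps+\int\mu h_\delta .
\end{equation}

\emph{Step 2: the last term is small.} Let $v=G\mu$ and $\omega=e^{-cN}+\Lambda_N\eps$, with $c$ from \eqref{eq:adm}. We may assume $\omega\le1$, since $e(\chi)$ is bounded. The function $v$ is bounded by a constant and solves $Av=0$ in $\{\sigma>\delta\}$. By \eqref{eq:adm}, $|v|\le C\omega$ on the balls $B_i$.

Choose a smooth cutoff $\zeta$ with $\zeta=1$ on $\C_{2\delta}$, $\zeta=0$ off $\C_{3\delta}$, and $\|\zeta\|_{C^2}\le C\delta^{-2}$. Then $A^*(\zeta h_\delta)$ is supported in $\{2\delta\le\sigma\le3\delta\}$. By Lemma \ref{lem:small},
\[
\int\mu h_\delta=\int(Av)\,\zeta h_\delta=\int v\,A^*(\zeta h_\delta)\le C\delta^{-2}\omega^{c\delta^s}.
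\]
Inserting this in \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:final}
\|\mu\|_{L^1}\le C\big(\beta+\eps^{1/2}+\delta^{-1}\omega^{c\delta^s}\big).
\end{equation}

\emph{Step 3: proof of (a) and (b).} We have $f\ge c$ on $Z$ and $V_\chi-V=-G\mu$. So \eqref{eq:krylov} gives $e(\chi)\le C\|\mu\|_{L^1}^{1/d}$. In the analytic case $\beta=0$ and $\delta=\delta_1$ is fixed. Since $\eps\le\omega$, \eqref{eq:final} proves \eqref{eq:stable}. The choice $\chi=\one_{D_N}$, $\eps=0$ gives the first assertion of (a).

For (b), take $\eps=0$ and $\delta=N^{-b'}$, where $b'=\min(b,1/(2s))$. The right side of \eqref{eq:final} is then at most $C_m(N^{-mb'}+N^{b'}e^{-c\sqrt N})$, and $m$ is arbitrary.

\emph{Step 4: proof of (c) and (d).} Let $\alpha$ minimize $J$, and put $H_N=\sum\alpha_jh_j$. We have $J(\alpha)=\int_{D_N}f\Phi$, so \eqref{eq:gap} gives
\begin{equation}\label{eq:dualgap}
E(\Phi-H_N)=\int f(\one_{D_N}-\one_\C)\Phi\le C|D_N\triangle\C| .
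\end{equation}

In case (c), part (a) and Lemma \ref{lem:compact} show that $H_N-h$ is bounded on $\C_{\delta'/2}$ and exponentially small on $\C$. By the three-ball inequality \eqref{eq:three} and interior estimates, it is exponentially small on the closure of $\C_{\delta'/4}$, together with each of its derivatives. Hence, for large $N$, the function $\Phi-H_N$ is positive on $\{\sigma\le-\delta'/4\}$, negative on $\{\sigma=\delta'/4\}$, and has normal derivative at most $-c$ in between. The implicit function theorem gives (c).

In case (d), \eqref{eq:dualgap} and Lemma \ref{lem:compact} show that a subsequence of $H_N$ converges locally uniformly in $\C_{\delta'/2}$ to a solution that extends $h$. This solution is analytic. Thus $\psi$ is analytic near $\Gamma$, and by \eqref{eq:hopf} its zero set near $\Gamma$ is an analytic hypersurface, equal to $\Gamma$.
\end{proof}

Brackets can be obtained from any low order approximation.

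\begin{corollary}\label{cor:global}
Let $b>0$, and let $w_N$ be Borel functions with $u-N^{-b}\le w_N\le u$ for large $N$. Then, for large $N$, the sets
\[
I=\{w_N>N^{-b}\},\qquad K=\{x:\dist(x,I)<N^{-b/3}\}
\]
form a bracket of width $N^{-b/3}$. With these brackets, $e(\one_{D_N})=O(N^{-m})$ for every $m$, and $e(\one_{D_N})=O(e^{-cN})$ if $\Gamma$ is analytic.
\end{corollary}

\begin{proof}
The function $u$ is smooth up to $\Gamma$ from the inside. On $\Gamma$ we have $u=0$, $\nabla u=0$ and $\LL u=f>0$. Hence $c\sigma^2\le u\le C\sigma^2$ in $\C$. It follows that $\C_{-CN^{-b/2}}\subset I\subset\C_{-cN^{-b/2}}$, which gives the first claim. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:poisson}
Here is a choice of $w_N$ that needs no information about $\C$. It corresponds to stopping at Poisson times \cite{DW}. Let $R_N$ be the resolvent of $X$ of order $r+N^2$, and let $f_N=\min(f,N)$, which is bounded. The map
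\[
Tw=R_N(N^2w^+-f_N)
\]
is an order preserving contraction on bounded functions. For large $N$ we have $u=R_N(N^2u-f_N\one_\C)$. Since $0\le f_N\le N$ and $u=0$ a.e.\ on $\St$, this gives $Tu\le u$ and $T(u-1/N)\ge u-1/N$. So the fixed point $w_N$ of $T$ satisfies the hypothesis of the corollary with $b=1$. In the analytic case, one sufficiently narrow bracket serves for all $N$.
\end{remark}

\section{Martin kernel equations for the Wiener process}\label{sec:martin}

For the rest of the main text $\LL=\frac12\Delta$, $k=\sqrt{2r}$ and $\Phi=1$.

\subsection{Finitely many directions}

\begin{theorem}\label{thm:martin}
Let the problem be regular and let $\R^d\setminus\overline\C$ be connected. Then the Martin kernels $e^{k\theta\cdot y}$, $\theta\in\Theta_N$, form an admissible test system with $\Lambda_N=(CN)^N$. Consequently Theorems \ref{thm:exist} and \ref{thm:main} and Corollary \ref{cor:global} apply to the system
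\begin{equation}\label{eq:martin}
\begin{gathered}
\int_De^{k\theta\cdot y}f(y)\,dy=0\quad(\theta\in\Theta_N),\\
D=I\cup\Big\{y\in K:\sum_{\theta\in\Theta_N}\alpha_\theta e^{k\theta\cdot y}<1\Big\}.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
Distinct exponentials are linearly independent on any open set, so only \eqref{eq:adm} needs proof. Take $O=B(0,R)\supset\overline\C$ with $R\ge1$. For $|\mu|\le\one_O$ put $F(\theta)=\int\mu(y)e^{k\theta\cdot y}dy$.

Expanding the exponential, we see that $F$ is within $(C/N)^{2N}$ of a polynomial of degree $2N$ on the sphere. Let $Q$ be a polynomial of degree at most $N$. The cubature formula is exact for the product of these two polynomials, and also for $Q^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cub}
\Big|\int QF\,d\theta\Big|\le\|Q\|_{L^2(d\theta)}\big(\res_N(\mu)+2(C/N)^{2N}\big).
\end{equation}

If $Y$ is a spherical harmonic of degree $n$, the Funk--Hecke formula reads
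\[
\int Y(\theta)e^{k\theta\cdot y}d\theta=\gamma_n\phi_n(|y|)\,Y(y/|y|),
\]
where, with $(\cdot)_j$ the rising factorial,
\[
\gamma_n=\frac{(k/2)^n}{(d/2)_n},\qquad
\phi_n(t)=t^n\sum_{j\ge0}\frac{(kt/2)^{2j}}{j!\,(n+d/2)_j}.
\]
Note that $\phi_n(t)/t^n$ is increasing and at least $1$.

For $|x|\ge3R$, the functions $G(x,\cdot)$ are uniformly bounded solutions of $\Delta H=k^2H$ on $\overline B(0,2R)$. Separation of variables gives
\[
G(x,y)=\sum_{n\ge0}\frac{\phi_n(|y|)}{\phi_n(2R)}\,Y_n(y/|y|),\qquad
\sum_n\|Y_n\|_{L^2}^2\le C ,
\]
with spherical harmonics $Y_n$ that depend on $x$. The sum over $n>N$ has norm at most $C2^{-N}$ in $L^2(O)$. The sum over $n\le N$ equals $\int Q(\theta)e^{k\theta\cdot y}d\theta$, where
\[
Q=\sum_{n\le N}\frac{Y_n}{\gamma_n\phi_n(2R)},\qquad \|Q\|_{L^2}\le(CN)^N .
\]
Therefore \eqref{eq:cub} gives
\[
|G\mu(x)|\le C2^{-N}+(CN)^N\res_N(\mu)+(C/N)^N\qquad(|x|\ge3R).
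\]
This is \eqref{eq:adm}, with a single ball in $\{|x|\ge3R\}$.
\end{proof}

Suppose that $\Gamma$ is analytic and the program is solved with tolerance $\eps$. Choosing $N$ maximal with $\Lambda_N\le\eps^{-1/2}$ in \eqref{eq:stable}, we get, for small $\eps$,
\begin{equation}\label{eq:modulus}
e(\chi)\le C\exp\Big(-c\,\frac{\log(1/\eps)}{\log\log(1/\eps)}\Big).
\end{equation}
This is weaker than the H\"older bound for Green kernels. A similar loss is known for plane waves in the Helmholtz equation \cite{PHM}. We return to it in Subsection \ref{sub:sym}.

\subsection{Unbounded sets}

In \cite{CCMS}, the equivalence of the Green and Martin kernel equations is deduced for bounded sets from Helgason's support theorem. Support theorems for unbounded sets need further hypotheses, see \cite{BL}. The classical plane wave expansion of the Green kernel gives a direct proof. No regularity is assumed in this subsection.

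For a closed convex set $P$, let $\Theta(P)$ be the set of unit vectors $\theta$ such that $\theta\cdot y\le C-c|y|$ on $P$ for some $c,C>0$. Equivalently, $\theta\cdot e<0$ for every nonzero recession direction $e$ of $P$. This set is open in the sphere. It is nonempty exactly when $P$ contains no line.

\begin{theorem}\label{thm:unbounded}
Let $P$ be a closed convex set that contains no line, let $D\subset P$ be measurable, and let $|f|$ be bounded by a polynomial. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\int_DG(x,y)f(y)\,dy=0$ for all $x$ in the component of $\R^d\setminus\overline D$ that contains $\R^d\setminus P$.
\item $\int_De^{k\theta\cdot y}f(y)\,dy=0$ for all $\theta\in\Theta(P)$.
\item The equation in {\rm (ii)} holds on a nonempty open subset of $\Theta(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $d\ge2$ and $P$ contains no line, $\R^d\setminus P$ is connected. Let $\mu=f\one_D$ and $F(z)=\int\mu(y)e^{z\cdot y}dy$. The function $F$ is holomorphic on the set of $z\in\mathbb C^d$ whose real part is a positive multiple of an element of $\Theta(P)$.

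Fix $\theta\in\Theta(P)$. For $\xi\perp\theta$ put $\kappa=(k^2+|\xi|^2)^{1/2}$. The Fourier transform of $x'\mapsto G(t\theta+x',0)$ on $\theta^\perp$ is $e^{-\kappa|t|}/\kappa$. For $t>\sup_P\theta\cdot y$, Fubini's theorem therefore gives
\begin{equation}\label{eq:weyl}
\int_{\theta^\perp}G\mu(t\theta+x')\,e^{-i\xi\cdot x'}dx'=\frac{e^{-\kappa t}}{\kappa}\,F(\kappa\theta-i\xi).
\end{equation}
The same computation with $|\mu|$ and $\xi=0$ shows that the integrals converge absolutely. Taking $\xi=0$ in \eqref{eq:weyl}, we see that (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii), and take $\theta$ in the given open set. The function
\[
w\mapsto F\big((k^2-w\cdot w)^{1/2}\theta+w\big)
\]
is holomorphic near $0$ in the complexification of $\theta^\perp$. It vanishes for small real $w$, hence for all small $w$. So $F(\kappa\theta-i\xi)=0$ for small $\xi$, and then for all $\xi$ by real analyticity. By \eqref{eq:weyl}, $G\mu$ vanishes on a half-space disjoint from $P$. Since $G\mu$ is analytic off $\overline D$, (i) follows.
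\end{proof}

\begin{remark}
Suppose the candidate stopping sets are closures of connected open sets, and their complements lie in convex sets without lines. Then uniqueness for the Green kernel equation, as in \cite[Section 2]{CCMS}, carries over to the Martin kernel equation.

For convex sets the hypothesis cannot be weakened. Let $D$ be open and convex, with $|f|\ge c$ on $D$ outside a bounded set. If $\theta\notin\Theta(\overline D)$, then $D$ contains a half-cylinder on which $\theta\cdot y$ is bounded below. So the Martin integral in direction $\theta$ does not converge absolutely.
\end{remark}

\section{Homogeneous rewards and the quadratic example}\label{sec:ex}

\subsection{Analyticity of the optimal boundary}

\begin{theorem}\label{thm:reg}
Let $g\in W^{2,\infty}_{\rm loc}$ be analytic off the origin, and let $g$ and its first two derivatives have polynomial growth. Assume that $0\in\C$, that $\liminf_{|x|\to\infty}f(x)>0$, and that for some $\ell\ge0$
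\begin{equation}\label{eq:virial}
x\cdot\nabla f(x)>\ell f(x)\qquad(x\ne0).
\end{equation}
Then the problem is regular, and $\Gamma=\{\rho(\theta)\theta:|\theta|=1\}$ for a positive analytic function $\rho$.
\end{theorem}

The proof uses the method of monotone directions, which goes back to Alt \cite{Alt}.

\begin{proof}
By It\^o's formula, $u(x)=\sup_\tau\E_x\int_0^\tau-e^{-rt}f(X_t)\,dt$, and (R1) holds \cite{Kry,Fri}. In particular $u\in C^1$ and $\nabla u=0$ on $\St$. Every $x\neq0$ with $f(x)<0$ lies in $\C$.

\emph{Step 1: $\C$ is bounded.} Choose $m_0,m_1,R_0>0$ with $f\ge-m_0$ everywhere and $f\ge m_1$ for $|x|\ge R_0$. For a unit vector $\theta$ let
\[
w(x)=\frac1r\min\Big(m_0,\ m_1\big[\cosh\big(k(R-\theta\cdot x)^+\big)-1\big]\Big),
\]
with $R$ so large that $w=m_0/r$ on $\{\theta\cdot x\le R_0\}$. Then $w\ge0$ and $Aw\ge-f$ in the sense of distributions. The It\^o--Tanaka formula gives $u\le w$. Since $\theta$ is arbitrary, $\C\subset B(0,R)$.

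\emph{Step 2: $\Gamma$ is a Lipschitz radial graph.} Put $p=\ell+2$ and $z=pu-x\cdot\nabla u$. In $\C\setminus\{0\}$ we have $\Delta u=2(ru+f)$, and hence
\[
Az=x\cdot\nabla f-\ell f+2ru>0 .
\]
Also $z=0$ on $\Gamma$ and $z(0)>0$. By the maximum principle, $z>0$ in $\C$.

Fix a closed ball $B\subset\C$ centred at $0$. On $\C\setminus B$ we have $Az\ge c$, while $Au=-f$ and $A\partial_iu=-\partial_if$ are bounded. The functions $u$ and $\partial_iu$ vanish on $\Gamma$, and $z\ge c$ on $\partial B$. So the maximum principle gives $u+|\nabla u|\le Cz$ off $B$.

The function $v=|x|^{-p}u$ satisfies $-x\cdot\nabla v=|x|^{-p}z$. Thus
\[
|\nabla v|\le-C\,x\cdot\nabla v\quad\text{off }B .
\]
Hence $v$ is nonincreasing along rays. Near any $x_0\in\Gamma$, it is nonincreasing in an open cone of directions around $x_0$. Since $\C\setminus\{0\}=\{v>0\}$, the claim follows.

\emph{Step 3: $f>0$ on $\Gamma$.} We know that $f\ge0$ there. If $f(x_0)=0$ for some $x_0\in\Gamma$, then $\nabla f(x_0)\ne0$ by \eqref{eq:virial}. So $x_0$ lies on the boundary of a small ball contained in $\{f<0\}$. In this ball $u>0$ and $Au>0$. Hopf's lemma gives $\nabla u(x_0)\neq0$, a contradiction.

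\emph{Step 4: $\Gamma$ is analytic.} Near $\Gamma$ we have $u\ge0$ and $\Delta u=2(f+ru)\one_{\{u>0\}}$, where $f+ru$ is positive and Lipschitz. By Step 2, $\{u=0\}$ has positive density at each point of $\Gamma$. Under these conditions, Caffarelli's theorem \cite{Caf} (see also \cite[Chapter 2]{Fri}) states that $\Gamma$ is $C^1$ and that $u$ is $C^2$ up to $\Gamma$. Now $u$ has zero Cauchy data on $\Gamma$ and solves the analytic elliptic equation $Au=-f$ with $f\ne0$. The theorem of Kinderlehrer and Nirenberg \cite{KN} then states that $\Gamma$ is analytic. By Step 2 the rays are transversal to $\Gamma$, so $\rho$ is analytic.
\end{proof}

\begin{corollary}\label{cor:hom}
Let $g$ be positively homogeneous of degree $p\ge2$, and positive and analytic off the origin. For example, let $g(x)=\sum_{i=1}^d\lambda_ix_i^2$ with $\lambda_i>0$. Use the brackets of Corollary \ref{cor:global} and Remark \ref{rem:poisson}, and node sets with $M=O(N^{d-1})$ elements. Then for large $N$ the Martin system \eqref{eq:martin} has exactly one solution set $D_N$, up to null sets, and
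\[
|D_N\triangle\C|+\big\|g-G(f\one_{D_N})-V\big\|_\infty\le C\exp\big(-cM^{1/(d-1)}\big).
\]
\end{corollary}

\begin{proof}
We have $V(0)>0=g(0)$, and $f=rg-\frac12\Delta g\to\infty$ as $|x|\to\infty$. Euler's identity gives $x\cdot\nabla f-(p-2)f=2rg>0$ off the origin. Apply Theorems \ref{thm:reg} and \ref{thm:martin}.
\end{proof}

The same conclusion holds for polynomial rewards for which $f$ is convex, $f(0)<0$ and $f\to\infty$ at infinity. Indeed, convexity gives $x\cdot\nabla f-f\ge-f(0)>0$.

\subsection{The symmetric case and spurious solutions}\label{sub:sym}

Let $d=2$ and $g(x)=|x|^2$. By symmetry $\C$ is a disc $B(0,R)$, and $f(x)=r|x|^2-2$ is positive for $|x|\ge R-3\eps_0$, for some $\eps_0>0$. For a bounded set $D$ put
\[
F_D(\varphi)=\int_Df(y)\,e^{k(y_1\cos\varphi+y_2\sin\varphi)}\,dy .
\]

\begin{proposition}\label{prop:spurious}
For all $M\ge1$ and $\eps\in(0,\eps_0]$ there is $R'\in(R-2\eps,R+2\eps)$ such that the set $D=\{\rho<R'+\eps\cos M\vartheta\}$, in polar coordinates, satisfies
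\[
F_D(2\pi j/M)=0\ \text{ for all }j,\qquad \sup|F_D|\le(C/M)^M,\qquad |D\triangle\C|\ge c\eps .
\]
\end{proposition}

\begin{proof}
Since $F_\C=0$, the number $F_D(0)$ is negative for $R'=R-2\eps$ and positive for $R'=R+2\eps$. Choose $R'$ with $F_D(0)=0$. By symmetry $F_D$ has period $2\pi/M$, which gives the first claim.

Next use the Bessel expansion $e^{k\rho\cos(\vartheta-\varphi)}=\sum_{n\in\mathbb Z}I_n(k\rho)e^{in(\vartheta-\varphi)}$. Only multiples of $M$ contribute to $F_D$, and $I_n(k\rho)\le C^{|n|+1}/|n|!$ on $D$. So $F_D$ is within $(C/M)^M$ of a constant. Since $F_D(0)=0$, the second claim follows. The third holds because $\int_0^{2\pi}|R'-R+\eps\cos M\vartheta|\,d\vartheta\ge4\eps$.
\end{proof}

With $\eps=\eps_0$ we obtain smooth star-shaped sets that contain $\{f\le0\}$, solve $M$ Martin equations exactly, and do not approach $\C$ as $M\to\infty$. Some rule for selecting a solution is therefore necessary.

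With $\eps=e^{-M}$, the radial functions are uniformly bounded in a complex strip. So even among uniformly analytic sets, these $M$ equations determine $\C$ only up to an error $ce^{-M}$. Moreover, no estimate in terms of $\sup|F_D|$ alone can improve on the form of \eqref{eq:modulus}.

\appendix
\section{Proofs of Lemmas \ref{lem:green}, \ref{lem:cert}, \ref{lem:small} and \ref{lem:compact}}

We use the three-ball inequality \cite{Lan}. For centres $x$ in a fixed compact set and radii $t\le1$, there are $C\ge1$ and $\nu\in(0,1)$ such that every solution of $Av=0$, or of $A^*v=0$, in $B(x,4t)$ satisfies
\begin{equation}\label{eq:three}
\sup_{B(x,2t)}|v|\le C\Big(\sup_{B(x,t)}|v|\Big)^{\nu}\Big(\sup_{B(x,4t)}|v|\Big)^{1-\nu}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:green}]
Take $O$ at positive distance from the chosen balls. A linear combination of the kernels that vanishes on $\C$ vanishes off the poles, by analyticity. Applying $A^*$ gives a vanishing combination of distinct point masses. So the kernels are linearly independent on $\C$.

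Let $|\mu|\le\one_O$ and $v=G\mu$. Then $|v|\le1/r$, and $Av=0$ in a fixed neighbourhood of $\overline B(z_i,\rho_i)$. By the analytic interior estimates \cite{MN}, the function $v_i(\theta)=v(z_i+\rho_i\theta)$ is analytic on the sphere, with bounds independent of $\mu$. Its expansion in spherical harmonics therefore converges geometrically. So there is a polynomial $Q$ of degree at most $N$ with $|v_i-Q|\le Ce^{-cN}$ on the sphere.

On $\Theta_N$ we have $|v_i|\le\res_N(\mu)$, and the cubature formula is exact for $Q^2$. Hence
\[
\|v_i\|_{L^2(d\theta)}\le\res_N(\mu)+Ce^{-cN}.
\]
The Poisson kernel of $A$ for $B(z_i,\rho_i)$ is bounded for starting points in $B_i=\overline B(z_i,\rho_i/2)$. This gives \eqref{eq:adm} with $\Lambda_N=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cert}]
(a) The solution of a Dirichlet problem with analytic coefficients, boundary and data is analytic up to the boundary \cite{MN}. So $h$ extends analytically to a neighbourhood of $\overline\C$, and the equation persists there. The bound on $\partial_\sigma\psi$ follows from \eqref{eq:hopf}.

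(b) For a smooth function $\varphi$ on $\Gamma$, let $P_\delta\varphi$ be the solution of $A^*H=0$ in $\C_{4\delta}$ with boundary values $\varphi\circ\Pi$. Let $T_\delta\varphi$ be its restriction to $\Gamma$. Write $\|\cdot\|_j$ for the $C^{j,1/2}$ norm, $j\ge2$. The domains $\C_{4\delta}$ are uniformly smooth, so the maximum principle and the Schauder estimates give $\|P_\delta\varphi\|_j\le C_j\|\varphi\|_j$, uniformly in $\delta$. Integration along the normals then gives
\[
\|(1-T_\delta)\varphi\|_j\le C_j\delta\|\varphi\|_{j+1}.
\]
Put
\[
h_\delta=P_\delta\sum_{i=0}^{m-1}(1-T_\delta)^i(\Phi|_\Gamma).
\]
Then $\|h_\delta\|_2\le C_m$. On $\Gamma$ we have $\Phi-h_\delta=(1-T_\delta)^m(\Phi|_\Gamma)$, whose norm $\|\cdot\|_2$ is at most $C_m\delta^m$. Consequently $\|h-h_\delta\|_{C^2(\overline\C)}\le C_m\delta^m$. For small $\delta$, \eqref{eq:hopf} gives the bound on the normal derivative on $\Gamma$. The $C^2$ bound extends it to $U_{4\delta}$.
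\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Moving points outwards along the normals shows that each component of $\R^d\setminus\overline\C$ meets $\{\sigma>\delta_0\}$ in a connected set. This set contains one of the balls $B_i$. A bounded number of applications of \eqref{eq:three} therefore gives $|v|\le C\omega^c$ on $\{2\delta_0\le\sigma\le4\delta_0\}$.

Let $2\delta\le\sigma(x)\le3\delta$. On the normal through $x$, take the points $x_j$ with $\sigma(x_j)=t_j=3\delta_0(9/10)^j$. Let $n$ be the last index with $t_n\ge\sigma(x)$. Then $x\in B(x_n,t_n/10)$, and for $j<n$
\[
B(x_{j+1},t_{j+1}/10)\subset B(x_j,2t_j/10),\qquad
B(x_j,4t_j/10)\subset\{\sigma>\delta\}.
\]
Iterating \eqref{eq:three}, we get $|v(x)|\le C\omega^{c\nu^n}$. The constant does not depend on $n$, because $\sum\nu^j<\infty$. Since $n\le C+C\log(1/\delta)$, we have $\nu^n\ge c\delta^s$ for a fixed $s>0$.
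\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
The hypothesis bounds the integral of $H^-$ over $\{0<\sigma<\delta'\}$ and the integral of $H^+$ over $\{-\delta'<\sigma<0\}$. The local maximum principle \cite[Theorem 9.20]{GT} gives
\[
H\ge-C\ \text{ on }\{\sigma=3\delta'/4\},\qquad H\le C\ \text{ on }\{\sigma=-\delta'/2\}.
\]
Let $h_*$ be a fixed positive solution of $A^*h_*=0$ near $\overline O$. By the first bound and the maximum principle, $H+C_1h_*\ge0$ in $\C_{3\delta'/4}$ for a constant $C_1$. Every component of this set meets $\{\sigma=-\delta'/2\}$. So the second bound and Harnack's inequality give $|H|\le C$ on $\C_{\delta'/2}$.

In particular $\Phi-H$ has a uniformly bounded gradient near $\Gamma$. Suppose that $\Phi-H=t>0$ at a point of $\Gamma$. Then $\Phi-H\ge t/2$ in a ball of radius $ct$ around this point, and a fixed proportion of the ball lies in $Z\setminus\C$. Hence $ct^{d+1}\le\eta$. Negative values are bounded in the same way, using $Z\cap\C$. Thus $|H-h|\le C\eta^{1/(d+1)}$ on $\Gamma$, and the maximum principle extends this bound to $\overline\C$.
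\end{proof}

\end{document}
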